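# Local rearrangements and elastic drift induced in glasses by hard X-ray photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay time measured by X-ray photon correlation in an irradiated glass is commonly converted into a number of atoms moved per absorbed photon, and then into a cooperative length. We derive, with an explicit error bound, the correlation function of independent elastic rearrangements generated by a beam of any profile and coherence. It contains a local decay, which is never compressed, and a ballistic decay due to the net volume change of the irradiated column. One atomic volume per photon can mimic the whole number reported for B₂O₃. The wide-angle function is invariant under a rescaling of the rearrangements, so it cannot give their size. A small-angle sum rule removes this degeneracy. For uniformly strained regions it yields their volume and a sharp bound on their radius, both independent of the unknown strain and of the number of rearrangements per photon.

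---

X-ray photon correlation spectroscopy (XPCS) follows slow structural changes through the fluctuations of a speckle pattern [1], down to the scale of single atomic jumps [2]. In oxide glasses the beam also drives the motion that it records, at a rate proportional to the flux [3].

Pintori *et al.* [4] turned this effect into a measurement. From the decay time $\tau_X$ of B₂O₃ they estimated the number of formula units moved by one photon,

$$N_u=\frac{\rho}{e\,\nu\,\tau_X},\tag{1}$$

where $\rho$ is the number density of units and $\nu$ is the absorption rate per unit volume. They found $N_u\simeq600$ and proposed a cooperative region of radius $\xi\simeq2.3$ nm. They noted that many small events along the photoelectron track were an alternative.

Later works pointed out that elastically displaced neighbours contribute to the decay [5], compared $N_u$ across beamlines and wave vectors without deciding between the two pictures [6], and separated induced from spontaneous motion [7]. Hyperdiffusive and ballistic regimes were found [8–10] and attributed to point defects acting as stress sources [8,9]. Theories of such sources obtain compressed decays from their finite growth time [11–13] or, most recently, from viscoelastic fronts [14]. They treat a uniformly active medium and were not designed to extract a size from irradiation data.

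Here we solve the problem for a finite beam, identify what Eq. (1) measures, and show where the size of a rearrangement can be found. Two ingredients are known: irradiation changes the structure and density of a glass [15,16], and a velocity gradient compresses a correlation function [17]. To our knowledge, the resulting line shape, the impossibility statement and the size bound are new. The work is theoretical, and the derivations are given in the Supplemental Material below.

The beam propagates along $z$ with a bounded, normalized transverse profile $p$. It deposits $\Lambda$ photons per unit length and time, so that $\nu(\mathbf x)=\Lambda p(\mathbf x_\perp)$. Free surfaces and attenuation are neglected. We make three assumptions.

i) Rearrangements are instantaneous and form a Poisson process of rate density $n\nu$, where $n$ is their mean number per photon.

ii) An event at $\mathbf y$ displaces the material at $\mathbf x$ by $\mathbf u(\mathbf x-\mathbf y)$. These fields are independent, statistically isotropic (including inversion) and additive. Within a core of radius $a$ they are bounded but otherwise arbitrary. Outside it they obey isotropic linear elasticity, with $|\mathbf u|\le b/r^2$.

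iii) At wide angles the glass scatters as a Gaussian random medium of negligible correlation length, carried by the displacements. This assumption will be lifted for small angles.

With $\mathbb E$ the average over events, we define a dephasing volume $V$ and the mean relaxation volume per photon $\Omega$:

$$V(Q)=\mathbb E\!\int[1-\cos(\mathbf Q\cdot\mathbf u)]\,d^3r,\qquad n\,\mathbb E\,\mathbf u=\frac{\kappa\Omega}{4\pi}\frac{\mathbf r}{r^3}\quad(r>a).\tag{2}$$

Here $\kappa=(1+\nu_P)/[3(1-\nu_P)]$ and $\nu_P$ is Poisson's ratio, so that $\Omega$ is the volume change of a free sample [18]. The intensity autocorrelation function is then

$$\frac{g_2-1}{\mathcal C}=\Big\langle e^{-[\Gamma(\mathbf x)+\Gamma(\mathbf x')]t}\cos\{\mathbf Q\cdot[\mathbf v(\mathbf x)-\mathbf v(\mathbf x')]\,t\}\Big\rangle+\delta,\tag{3}$$

$$\Gamma(\mathbf x)=nV(Q)\,\nu(\mathbf x),\qquad \mathbf v(\mathbf x)=\frac{\kappa\Omega\Lambda}{2\pi}\int p(\mathbf y)\,\frac{\mathbf x_\perp-\mathbf y}{|\mathbf x_\perp-\mathbf y|^2}\,d^2y .\tag{4}$$

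$\mathcal C$ is the contrast. The brackets average over pairs of points, weighted by the squared mutual intensity of the setup. The remainder obeys

$$|\delta|\le 3f\,\frac{r_0}{\ell}\Big[13+\ln\frac{\ell}{r_0}\Big],\qquad f=\frac{4\pi}{3}r_0^3\,n\nu_{\max}t,\tag{5}$$

where $r_0=\max(a,\sqrt{Qb})$ and $\ell>r_0$ is the beam or coherence scale defined in Eq. (S3). For $r_0=2.3$ nm, $\ell=5$ µm and $f=1$ the bound is 3%. We drop $\delta$ from now on.

Three properties follow from Eq. (3).

i) Both $\Gamma$ and $\mathbf v$ are proportional to the flux. The decay thus depends only on flux times time, as observed [3].

ii) The drift $\mathbf v$ enters only at order $t^2$. The first cumulant $\Gamma_1=-\tfrac12\partial_t\ln(g_2-1)|_{t=0}$ therefore gives a material property for any beam:

$$\mathcal N(Q)\equiv\frac{\rho\,\Gamma_1}{\langle\nu\rangle}=\rho\,nV(Q).\tag{6}$$

This replaces Eq. (1). For a flat beam without drift $\mathcal N=eN_u$, about 1600 units for B₂O₃. It counts the dephasing of the elastic surroundings as well as that of the cores.

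iii) If $\Omega=0$, the decay is a positive mixture of exponentials. The local shape exponent $\beta(t)=d\ln\{-\ln[(g_2-1)/\mathcal C]\}/d\ln t$ then never exceeds one. Within the model, a compressed decay requires a net volume change.

Closed forms are available in the coherent limit, where $\mathbf x_\perp$ and $\mathbf x'_\perp$ are drawn independently from $p$. A Gaussian beam without drift gives $g_2-1=\mathcal C[(1-e^{-\Gamma_0t})/\Gamma_0t]^2$, with $\Gamma_0$ the rate on the axis. Its exponent at $\tau_X$ is 0.78, although the glass is homogeneous.

When instead the drift dominates, the decay starts as $1-2(t/\tau_d)^2$, and for every profile

$$\frac1{\tau_d}=\frac{Q_\perp\kappa|\Omega|\Lambda}{2\pi}\sqrt{\frac{\langle R^{-2}\rangle}{24}} .\tag{7}$$

Here $Q_\perp$ is the component of $\mathbf Q$ normal to the beam, and $R$ is the radius of the circle through three points drawn from $p$. For a Gaussian of standard deviation $s$, $\langle R^{-2}\rangle=3\ln(4/3)/s^2$. The rate does not depend on the direction of $\mathbf Q_\perp$, even for a line focus. An isotropic ballistic decay is therefore no evidence of a microscopic mechanism.

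For a flat elliptical beam of semi-axes $w_1$ and $w_2$, the whole crossover is

$$g_2-1=\mathcal C\,e^{-2\Gamma t}\left[\frac{2J_1(Q_\perp v_mt)}{Q_\perp v_mt}\right]^2,\qquad v_m=\frac{\kappa|\Omega|\Lambda}{\pi(w_1+w_2)} .\tag{8}$$

If the drift dominates in a round beam of radius $w$, Eq. (1) returns

$$N_u\simeq\rho\kappa|\Omega|\,Q_\perp w/14 .\tag{9}$$

The factor $Q_\perp w$ is close to $10^5$. For B₂O₃ we take $Q_\perp=1.5$ Å⁻¹, $w=5$ µm, $\rho^{-1}=63$ Å³ and $\nu_P=0.26$. Then $N_u=600$ is obtained with $|\Omega|\simeq12.5$ Å³, the volume of one atom. The nearly exponential decay of Ref. [4] suggests that the drift does not dominate there, but the decay time alone could not have excluded it.

In silica, electron irradiation raises the density from about 2.20 towards 2.26 g/cm³ on a dose scale of 10 GGy [16]. Transferred to 8.1 keV photons, this corresponds on average to $\Omega\approx-1.6$ Å³ and $N_u\approx90$, more than the entire reported value [6]. This estimate ignores partial coherence and the saturation of compaction, but it shows that the drift cannot be assumed small. Equation (3) also accounts qualitatively for the loss of the ballistic regime once a glass stops transforming [10].

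Silica gave values of $N_u$ in the ratio $1.3\pm0.3$ for beams of $10\times8$ and $3\times3$ µm² [6], whereas Eq. (9) gives about 3. Those data are therefore not in the coherent, drift-dominated limit. Testing Eq. (3) against them requires the coherence weights of both setups.

We now turn to the size. For $0<\alpha<1$, make the replacement

$$\mathbf u(\mathbf r)\to\pm\,\mathbf u(\mathbf r/\alpha),\qquad n\to n/\alpha^3,\tag{10}$$

choosing the sign at random with mean $\alpha$. The new fields satisfy the same assumptions, with cores smaller by the factor $\alpha$. Since $V\to\alpha^3V$, the product $nV(Q)$ is unchanged at every $Q$. The far field acquires a factor $\alpha^2$, the sign average a factor $\alpha$ and the yield a factor $\alpha^{-3}$, so $\Omega$ is unchanged too.

Thus **Eq. (3) is invariant for all wave vectors, times, fluxes and beam shapes**. One region of radius 2.3 nm per photon gives the same function as 125 regions of radius 0.46 nm. No analysis of this function can decide between the two pictures of Refs. [4,6].

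The degeneracy is broken at small angles, where the density change caused by an event scatters coherently. Let $\Delta\rho_{\mathbf Q}$ be the Fourier transform of that change and $S(Q)$ the structure factor. Under uniform illumination, and without assumption iii), the first cumulant obeys

$$\mathcal N(Q)=\frac{n\,\mathbb E|\Delta\rho_{\mathbf Q}|^2}{2S(Q)} .\tag{11}$$

This is the analogue, for discrete events, of the de Gennes relation [20]. It does not require a stationary glass. At small $Q$ only the elastic dipole $\mathsf P$ of the event survives, as in static scattering from point defects [21]:

$$\mathcal N(0)=\frac{n\rho^2}{2S(0)M^2}\,\mathbb E\,(\hat{\mathbf Q}\cdot\mathsf P\cdot\hat{\mathbf Q})^2,\tag{12}$$

where $M$ is the longitudinal modulus. The rate has a plateau, a feature observed in sodium silicates after long irradiation [10]. Under Eq. (10), $\mathsf P\to\pm\alpha^2\mathsf P$ and $\mathcal N(0)\to\alpha\mathcal N(0)$. The plateau is therefore proportional to the size that the wide-angle data leave undetermined.

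To obtain an absolute length, let each event be an Eshelby inclusion [18]: a region $D$ that acquires a uniform transformation stress $\sigma$, oriented independently of its shape. Shapes, sizes and amplitudes may have any distribution. Let $\xi_D$ be the radius of the sphere of volume $|D|$, and $\theta^2$ the angular mean of $(\hat{\mathbf Q}\cdot\sigma\cdot\hat{\mathbf Q}/M)^2$. Let $\xi$ be the harmonic mean of $\xi_D$ with weight $\theta^2|D|^2$. For any wide-angle $Q$ and any amplitude,

$$\xi\le\xi_*\,\frac{\mathcal N(0)}{\mathcal N(Q)},\qquad \xi_*=\frac{Q^2S(0)}{10\pi\rho}\left[1+\frac32\frac{M^2}{G^2}\right],\tag{13}$$

where $G$ is the shear modulus. The constant is optimal, since equality is approached by weakly sheared spheres. Only a ratio of two rates enters, so the yield, the strain and the absolute flux all cancel.

For weak strains, and where $S$ is flat, the small-angle curve gives the volume itself. It takes the form $\mathcal N(Q)=H(Q)+BQ^2$, with $H$ proportional to the form factor of the rearranging regions. Porod's invariant [22] then applies to a relaxation rate:

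$$\frac{2\pi^2H(0)}{\int_0^\infty H(Q)\,Q^2\,dQ}=\frac{\mathbb E\,\theta^2|D|^2}{\mathbb E\,\theta^2|D|} .\tag{14}$$

For regions of equal volume the right-hand side is exactly that volume, whatever their shape and number.

For B₂O₃ we take the representative values $M/G\simeq3.1$ and $S(0)/\rho\approx k_BT_g\chi_T\approx3$ Å³, with compressibility $\chi_T\approx4\times10^{-10}$ Pa⁻¹. They give $\xi_*\approx3.3$ Å at $Q=1.5$ Å⁻¹. If uniformly strained regions of radius 2.3 nm cause the decay, the initial rate for $Q\ll1/\xi$ must be **at least about seven times larger** than at the diffraction peak. Lithium borate and silica show the opposite trend in $1/\tau_X$ [6], although those data do not reach $Q\ll1/\xi$ for regions so large.

These results have limits. Equations (3)–(10) assume independent events and linear superposition, which may fail near yielding. If the cores are also scrambled, Eq. (13) bounds only the part of $\mathcal N(Q)$ that comes from their elastic surroundings, and Eq. (14) need not hold. Ref. [4] reports no small-angle rates, so we do not obtain a value of $\xi$ for B₂O₃.

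In summary, the beam-induced decay combines a local rate with the elastic drift of the irradiated column. The first cumulant isolates the local rate and replaces $N_u$ by a quantity independent of the beam. The wide-angle function cannot fix the size of a rearrangement. For uniformly strained regions, the small-angle rate bounds this size sharply and, at weak strain, determines it.

## Supplemental Material

**Correlation function.** By isotropy $\mathbb E\mathbf u$ is radial. Outside the core it is a decaying solution of the elastic equations, so it has the form in Eq. (2), and $\kappa|\Omega|/4\pi\le nb$.

Let $\mathbf U(\mathbf x,t)$ be the accumulated displacement. Partial coherence, bandwidth and pixel size are described by modes whose intensities add, with amplitudes

$$E_m(t)=\int a_m(\mathbf x)\,\psi(\mathbf x)\,e^{i\mathbf Q\cdot\mathbf U(\mathbf x,t)}\,d^3x .$$

By assumption iii), $\psi$ is circular Gaussian white noise. For a given history of events the mean intensity is constant. Wick's theorem gives the intensity covariance as

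$$\sum_{m,m'}\Big|\int a_ma_{m'}^*\,e^{i\mathbf Q\cdot\mathbf U}\Big|^2=\iint|J(\mathbf x,\mathbf x')|^2\,e^{i\mathbf Q\cdot[\mathbf U(\mathbf x)-\mathbf U(\mathbf x')]},$$

where $J=\sum_ma_m(\mathbf x)a_m^*(\mathbf x')$. The normalized, symmetric weight $|J|^2$ defines the brackets.

Set $\phi=e^{i\mathbf Q\cdot\mathbf u}-1$. Campbell's formula [23] states that $\mathbb E\,e^{i\sum h}=\exp\int(e^{ih}-1)\,dm$ for a Poisson process of mean measure $m$. It gives exactly

$$\frac{g_2-1}{\mathcal C}=\big\langle e^{-t[\Psi(\mathbf x)+\Psi^*(\mathbf x')-c(\mathbf x,\mathbf x')]}\big\rangle,\tag{S1}$$

$$\Psi=-n\!\int\!\nu(\mathbf x-\mathbf r)\,\mathbb E\phi(\mathbf r)\,d^3r,\qquad c=n\!\int\!\nu(\mathbf y)\,\mathbb E[\phi(\mathbf x-\mathbf y)\phi^*(\mathbf x'-\mathbf y)]\,d^3y .$$

Define $h(\mathbf r)=-n\mathbb E\phi+i\kappa\Omega\,\mathbf Q\cdot\mathbf r/4\pi r^3$. Integrating the added term along $z$ gives

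$$\Psi(\mathbf x)=\int\nu(\mathbf x-\mathbf r)\,h(\mathbf r)\,d^3r-i\mathbf Q\cdot\mathbf v(\mathbf x).\tag{S2}$$

For $r<r_0$ we have $|h|\le n(2+r_0^2/r^2)$. For $r>r_0$ we have $h=-n\mathbb E(\phi-i\mathbf Q\cdot\mathbf u)$, so $|h|\le nr_0^4/2r^4$. Thus $h$ is integrable. Its imaginary part is odd by inversion symmetry, and $\int h=nV$.

Let $\ell>r_0$ be a length such that, for all $\mathbf r$,

$$\langle|\nu(\mathbf x-\mathbf r)-\nu(\mathbf x)|\rangle\le\nu_{\max}\,r/\ell,\qquad\langle|\mathbf x-\mathbf x'|^{-1}\rangle\le1/\ell .\tag{S3}$$

This covers both smooth and sharp-edged beams. Splitting the radial integral at $r_0$ and $\ell$,

$$\langle|\Psi-\Gamma+i\mathbf Q\cdot\mathbf v|\rangle\le\nu_{\max}\!\int|h|\min(1,r/\ell)\,d^3r\le\frac{2\pi n\nu_{\max}r_0^4}{\ell}\Big[3+\ln\frac\ell{r_0}\Big].$$

Next, $|\phi|\le2r_0^2/r^2$ everywhere, and $\int d^3y\,y^{-2}|\mathbf y-\mathbf d|^{-2}=\pi^3/d$. Hence $\langle|c|\rangle\le4\pi^3n\nu_{\max}r_0^4/\ell$.

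Both the bracket in the exponent of Eq. (S1) and its approximation have non-negative real part. For such numbers $|e^{-tz}-e^{-tz'}|\le t|z-z'|$. Adding the three errors and using $3+\pi^2<13$ gives Eq. (5). The symmetry of the pair weight turns the phase into the cosine of Eq. (3).

**Line shapes.** We define $\tau_X$ by $(g_2-1)/\mathcal C=e^{-2}$. For $\Omega=0$, the function $L(t)=-\ln[(g_2-1)/\mathcal C]$ is concave by Hölder's inequality and vanishes at zero. Therefore $tL'\le L$, that is, $\beta\le1$. For a Gaussian profile, $\Gamma$ is uniformly distributed on $[0,\Gamma_0]$, which gives the stated form. At $x=\Gamma_0\tau_X\simeq2.49$, its exponent is $1-x/(e^x-1)\simeq0.78$.

For the drift, use complex transverse coordinates:

$$v_x-iv_y=A\int \frac{p(\zeta)}{z-\zeta}\,d^2\zeta,\qquad A=\frac{\kappa\Omega\Lambda}{2\pi}.$$

The integrals converge absolutely, and antisymmetry gives $\langle\mathbf v\rangle=0$. For three points, the cyclic sum of $[(z_1-z_2)(z_1-z_3)]^{-1}$ vanishes. Hence $\langle(v_x-iv_y)^2\rangle=0$, and the velocity covariance is isotropic.

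For a triangle with sides $l_i$ and opposite angles $\gamma_i$, the cosine law and Heron's formula give Melnikov's identity [19]:

$$\sum_{\rm perm}\frac1{(z_1-z_2)\overline{(z_1-z_3)}}=\sum_{\rm cyc}\frac{2\cos\gamma_1}{l_2l_3}=\frac{16\,{\rm Area}^2}{(l_1l_2l_3)^2}=\frac1{R^2}.$$

Thus $\langle v^2\rangle=A^2\langle R^{-2}\rangle/6$. The cosine in Eq. (3) averages to $1-Q_\perp^2\langle v^2\rangle t^2/2+\dots$, which proves Eq. (7). For a Gaussian, $|\mathbf v|=|A|(1-e^{-r^2/2s^2})/r$, and $\langle v^2\rangle=A^2\ln(4/3)/2s^2$.

Equation (4) has the form of the field of a charged cylinder. Inside a uniform ellipse it gives $\mathbf v=\pm v_m(x/w_1,y/w_2)$. The velocities therefore fill a disc uniformly, while $\Gamma$ is constant, and Eq. (8) follows. Since $2J_1(x)/x=1/e$ at $x\simeq2.58$, the denominator in Eq. (9) is $2ex\simeq14$.

**Sum rule.** Let $A_t=\sum_je^{i\mathbf Q\cdot\mathbf r_j(t)}$ for $N$ units, and $\Delta=A_t-A_0$. The normalized field correlation $g_1$, with $g_2-1=\mathcal C|g_1|^2$, satisfies identically

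$$1-|g_1|^2=\frac{\mathbb E|\Delta|^2-|\mathbb E\,\Delta A_0^*|^2/\mathbb E|A_0|^2}{\mathbb E|A_t|^2}.$$

To first order in $t$, one event occurs with probability $n\nu tN/\rho$. The first term of the numerator is then $(n\nu tN/\rho)\,\mathbb E|\Delta\rho_{\mathbf Q}|^2$, and the second is $O(t^2)$. The denominator tends to $NS(Q)$. This proves Eq. (11).

For displacement fields independent of the atomic positions, the slope is not confined to the interval between two photons. With the mean drift subtracted, Campbell's formula gives at all times

$$|g_1|^{-2}=1+\frac1{S(Q)}\int[\delta^3(\mathbf r)+\rho g(r)]\,e^{i\mathbf Q\cdot\mathbf r}\,[e^{tc(\mathbf r)}-1]\,d^3r,$$

where $g$ is the pair distribution function. Since $|c|\le c(0)=2\Gamma$, the expansion in $t$ involves only local rates.

Taking the squared mean and the variance of $\sum_je^{i\mathbf Q\cdot\mathbf r_j}\phi(\mathbf r_j)$, with a hat on a field denoting its Fourier transform,

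$$\mathbb E|\Delta\rho_{\mathbf Q}|^2=\rho^2\,\mathbb E|\hat\phi(\mathbf Q)|^2+\rho\!\int\!\frac{d^3k}{(2\pi)^3}\,S(|\mathbf Q-\mathbf k|)\,\mathbb E|\hat\phi(\mathbf k)|^2 .\tag{S4}$$

Assumption iii) neglects the first term and takes $S$ as constant in the second. The latter then equals $2\rho SV$, which recovers Eq. (6). At the maximum of $S$, the second term is at most $2\rho SV$ in any case.

As $Q\to0$, the second term is bounded by $\rho S_{\max}Q^2\,\mathbb E\!\int u^2$ and vanishes. In the first, $|\hat\phi-i\mathbf Q\cdot\hat{\mathbf u}|\le\tfrac12Q^2\!\int u^2$. The field $\mathbf u$ is the elastic response to forces confined to the core, with zero resultant and first moment $\mathsf P$. Hence $|\mathbf Q\cdot\hat{\mathbf u}|\to|\hat{\mathbf Q}\cdot\mathsf P\cdot\hat{\mathbf Q}|/M$, which proves Eq. (12).

**Size of an inclusion.** Let $\chi_D$ be the indicator of $D$ and $\mathbf m=\mathbf k/k$. Mechanical equilibrium gives, up to a phase,

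$$\hat{\mathbf u}(\mathbf k)=\frac{\hat\chi_D(\mathbf k)}{k}\left[\frac{(\mathbf m\cdot\sigma\mathbf m)\,\mathbf m}{M}+\frac{\sigma\mathbf m-(\mathbf m\cdot\sigma\mathbf m)\,\mathbf m}{G}\right].\tag{S5}$$

Thus $\mathsf P=|D|\sigma$ and $\mathcal N(0)=n\rho^2\,\mathbb E[\theta^2|D|^2]/2S(0)$.

Write $\sigma=\sigma_0\mathbb 1+\mathsf s$, with $\mathsf s$ traceless. Averaged over orientations, the squared longitudinal term in the bracket is $\theta^2=(\sigma_0^2+\tfrac2{15}\mathsf s{:}\mathsf s)/M^2$. The squared transverse term averages to $\mathsf s{:}\mathsf s/5G^2$. Their sum is at most $K\theta^2$, where $K=1+3M^2/2G^2$, with equality for $\sigma_0=0$.

By Riesz's rearrangement inequality [24], the ball maximizes the Coulomb integral at fixed volume:

$$\int\!\frac{d^3k}{(2\pi)^3}\frac{|\hat\chi_D|^2}{k^2}=\iint_{D\times D}\frac{d^3x\,d^3y}{4\pi|\mathbf x-\mathbf y|}\le\frac{3|D|^2}{10\pi\xi_D}.$$

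Using $1-\cos x\le x^2/2$, isotropy and Parseval's identity,

$$V(Q)\le\frac{Q^2}{6}\,\mathbb E\!\int u^2\,d^3r\le\frac{KQ^2}{20\pi}\,\mathbb E\,\frac{\theta^2|D|^2}{\xi_D}.$$

Dividing $\mathcal N(Q)=\rho nV$ by $\mathcal N(0)$ proves Eq. (13). Every step becomes an equality for spheres under a vanishingly small pure shear. Additional displacements inside $D$ change neither $\mathsf P$ nor the field outside $D$, so the bound still holds for the exterior part of $V$.

Finally, expand Eq. (S4) to second order in the strain, at constant $S$. With Eq. (S5), it gives

$$H(Q)=\frac{n\rho^2}{2S(0)}\,\mathbb E\big[\theta^2|\hat\chi_D(\mathbf Q)|^2\big],\qquad B=\frac{n\rho}{6}\,\mathbb E\!\int u^2\,d^3r .$$

Equation (14) follows from $\hat\chi_D(0)=|D|$ and $\int|\hat\chi_D|^2d^3Q=(2\pi)^3|D|$.
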